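# A short proof of Hayashi's resolvability–identification theorem, with equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayashi settled the Han–Verdú problem on the resolvability of general channels by a chain of inequalities between the information spectrum, identification capacity and resolvability. We give a short, self-contained proof of his full theorem. It uses a union bound, the pigeonhole principle and a variance estimate. It needs no transmission code, expurgation, set-system lemma or minimax theorem. The pigeonhole step also removes the factor two between the ends of Hayashi's chain, so the same proof gives exact formulas at every error level.

## 1. Definitions and statement

Logarithms are natural. A channel $W$ assigns a distribution $W_x$ on $\mathcal Y$ to each $x$ in a finite set $\mathcal X$. For an input distribution $p$, put $W_p=\sum_xp(x)W_x$. We write as if $\mathcal Y$ were countable. For a general measurable $\mathcal Y$, use densities with respect to $\sum_xW_x$ and replace sums over $y$ by integrals.

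The total variation distance is
$$
\Delta(P,P')=\tfrac12\|P-P'\|_1=\sum_y\bigl(P(y)-P'(y)\bigr)_+=\max_A\,\bigl(P(A)-P'(A)\bigr).
$$

**Information spectrum.** Given $p$ and $C>0$, let
$$
U_x=\{y:W_x(y)>C\,W_p(y)\},\qquad \delta(p,C)=\sum_xp(x)W_x(U_x).
$$
Thus $\delta(p,C)$ is the probability that the information density exceeds $\log C$. It is nonincreasing in $C$. Summing the defining inequality over $U_x$, and its reverse over $U_x^c$, gives
$$
W_p(U_x)\le 1/C,\qquad 1-\delta(p,C)\le C. \tag{1}
$$

**Identification.** A code with $N$ messages consists of input distributions $Q_1,\dots,Q_N$ and acceptance sets $A_1,\dots,A_N\subseteq\mathcal Y$, which may overlap. Its error probabilities are
$$
\mu=\max_iW_{Q_i}(A_i^c),\qquad \lambda=\max_{i\ne j}W_{Q_i}(A_j),
$$
with $\lambda=0$ if $N=1$.

**Resolvability.** For real $L\ge1$, let
$$
\tau(L)=\max_p\min_Q\Delta(W_p,W_Q),
$$
where $Q$ ranges over the empirical distributions of nonempty lists of at most $L$ inputs, with repetitions allowed. The maximum is attained, because a minimum of finitely many continuous functions is continuous. Hayashi uses the $\ell_1$ distance, so his $\epsilon(L,W)$ is $2\tau(L)$.

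**Capacities.** Fix an arbitrary sequence of channels $W^n$ with finite input sets $\mathcal X_n$, and write $\delta_n,\tau_n$ for their functions. For $0\le t<1$, define
$$
\begin{aligned}
\overline I(t)&=\sup_{(p_n)}\ \inf\{a\in\mathbb R:\ \limsup\delta_n(p_n,e^{na})\le t\},\\
D^\dagger(1-t,0)&=\sup\{\liminf\tfrac1n\log\log N_n:\ \lambda_n\to0,\ \limsup(1-\mu_n)>t\},\\
S(2t)&=\inf\{R\ge0:\ \limsup\tau_n(e^{nR})\le t\}.
\end{aligned}
$$
The second supremum is over sequences of identification codes. We call $\liminf\frac1n\log\log N_n$ the *rate* of such a sequence. As usual, rate $0$ always counts as achievable.

Replacing the three occurrences of $\limsup$ by $\liminf$ defines $\underline I(t)$, $D(1-t,0)$ and $S^\dagger(2t)$, respectively. At $t=1$, replace "$\le t$" by "$<1$" and "$>t$" by "$=1$".

These are the definitions of [6, Section V-A], with the supremum over inputs absorbed into $\overline I$ and $\underline I$. The "sup" printed there in the definitions of $S$ and $S^\dagger$ is a misprint for "inf".

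The main theorem of Hayashi's paper is the following.

> **Theorem H** ([6, Theorem 4]). Suppose $|\mathcal X_n|=d^n$. For $0\le\epsilon<1$,
> $$\underline I(\epsilon)\le D(1-\epsilon,0)\le S^\dagger(\epsilon)\le\underline I(\epsilon/2),$$
> $$\overline I(\epsilon)\le D^\dagger(1-\epsilon,0)\le S(\epsilon)\le\overline I(\epsilon/2).$$
> In each line, the first inequality holds for $0\le\epsilon\le1$ and the third for $0\le\epsilon\le2$. In particular, all are equalities at $\epsilon=0$.

We prove a stronger statement.

> **Theorem 1.** Suppose $\log\log(|\mathcal X_n|+1)=o(n)$. For every $t\in[0,1]$,
> $$\underline I(t)=D(1-t,0)=S^\dagger(2t),\qquad \overline I(t)=D^\dagger(1-t,0)=S(2t).$$

Theorem 1 contains all of Theorem H. Taking $t=\epsilon$ gives the first inequalities, and taking $t=\epsilon/2$ gives the third, as equalities on their full ranges. The middle inequalities become $S^\dagger(2\epsilon)\le S^\dagger(\epsilon)$ and $S(2\epsilon)\le S(\epsilon)$, which hold by definition.

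## 2. Previous work and what is new

Ahlswede and Dueck [1] introduced identification codes. Han and Verdú [5] introduced resolvability and related the two problems by counting empirical distributions. Their proof of $S(0)=\overline I(0)$ had a gap for channels without the strong converse property [4, Section 6.3]. Theorem H closed that gap.

The hard part of Hayashi's proof is his construction of identification codes [6, Theorem 1]. I know of no simpler published proof of Theorem H, and Watanabe [11] still relies on that construction. Two later results complement the theorem.

- Watanabe [11] repaired a converse claimed by Steinberg [10]. For finite alphabets, his result gives $D(1-t,0)=\underline I(t)$, up to the choice of strict or weak error constraints. It also bounds the capacity when $\lambda$ does not vanish, a case not treated here. His proof uses partial resolvability, an auxiliary output distribution and Polyanskiy's saddle-point theorem [9].
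- Yagi [12] expressed resolvability at a fixed input as an infimum over all input processes with nearby outputs. This yields a sup–inf formula for the worst input. In terms of $\overline I$ and $\underline I$, he records Hayashi's bounds with their factor-two gap.

Our proof has three lemmas, all proved below.

- Lemma 1 uses the random code that Zhang and Tan [13] analysed for covert identification over binary-input memoryless channels. Bracher and Lapidoth [2] gave an earlier related construction. We observe that a one-shot version, valid for every channel and error level, replaces Hayashi's construction.
- Lemma 2 is the new idea. Han and Verdú consider two messages with the same approximating distribution. We consider $K$ such messages and make their acceptance sets disjoint. This removes the factor two.
- Lemma 3 is the standard soft-covering estimate [5, 6, 8], proved by a pointwise variance bound as in Cuff [3].

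To my knowledge, the resulting proof of Theorem H is new, as are Lemma 2 and the general formulas $S(\epsilon)=\overline I(\epsilon/2)$ and $S^\dagger(\epsilon)=\underline I(\epsilon/2)$ for $\epsilon>0$.

## 3. Three lemmas for a single channel

We use a weak form of Hoeffding's inequality [7]. Let $\bar Z$ be the average of $M$ independent copies of a $[0,1]$-valued variable $Z$ with mean $m$. For $0<\eta\le1$,
$$
\Pr(\bar Z>m+\eta)\le e^{-M\eta^2/4},\qquad \Pr(\bar Z<m-\eta)\le e^{-M\eta^2/4}. \tag{2}
$$
Indeed, put $s=\eta/2$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\mathbb E\,e^{\pm s(Z-m)}\le e^{s^2}$. Markov's inequality then bounds each probability by $e^{M(s^2-s\eta)}$.

**Lemma 1 (independent lists identify).** Let $M,N$ be positive integers and $0<\eta\le1$, with $N<e^{M\eta^2/8}$. For every $p$ and $C>0$, there is a code with $N$ messages such that
$$
1-\mu\ge\delta(p,C)-\eta,\qquad \lambda\le M/C+\eta.
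$$

*Proof.* Draw an $N\times M$ array $(X_{ik})$ of independent samples from $p$. Let $Q_i$ be the empirical distribution of row $i$, and put $A_i=\bigcup_kU_{X_{ik}}$. Then
$$
W_{Q_i}(A_i)\ge\frac1M\sum_kW_{X_{ik}}(U_{X_{ik}}),\qquad
W_{Q_i}(A_j)=\frac1M\sum_kW_{X_{ik}}(A_j)\quad(i\ne j).
$$
The terms of the first average are i.i.d. with mean $\delta(p,C)$. Given row $j$, the terms of the second are i.i.d. with mean $W_p(A_j)$, which is at most $M/C$ by (1). By (2), each of the $N^2$ required inequalities fails with probability at most $e^{-M\eta^2/4}<N^{-2}$. Hence some array satisfies them all. ∎

**Lemma 2 (many messages share a list).** Let $L\ge1$ and let $K$ be a positive integer. Every code with $N\ge K(|\mathcal X|+1)^L$ messages satisfies
$$
1-\mu\le\tau(L)+K\lambda+1/K.
$$

*Proof.* For each message $i$, choose a list of at most $L$ inputs whose empirical distribution $Q$ satisfies $\Delta(W_{Q_i},W_Q)\le\tau(L)$. Padding with a blank symbol shows that there are at most $(|\mathcal X|+1)^L$ lists. So some $K$ messages, say $1,\dots,K$, receive the same $Q$. The sets
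$$
B_i=A_i\setminus\bigcup_{j\le K,\ j\ne i}A_j\qquad(1\le i\le K)
$$
are disjoint, so $W_Q(B_i)\le1/K$ for some $i$. For this $i$,
$$
1-\mu-K\lambda\ \le\ W_{Q_i}(B_i)\ \le\ W_Q(B_i)+\tau(L)\ \le\ 1/K+\tau(L).\qquad∎
$$

**Lemma 3 (a long list approximates).** For every $p$, $C>0$ and positive integer $M$, there is a list of $M$ inputs whose empirical distribution $Q$ satisfies
$$
\Delta(W_p,W_Q)\le\delta(p,C)+\sqrt{C/M}.
$$

*Proof.* Draw the $M$ inputs independently from $p$. Put $V_x(y)=W_x(y)\mathbf 1\{y\notin U_x\}$, and let $V_p,V_Q$ be the corresponding mixtures. Since $V_p\le W_p$ and $V_Q\le W_Q$, we have pointwise
$$
(W_p-W_Q)_+\le(W_p-V_p)+|V_p-V_Q|.
$$
The first term on the right sums over $y$ to $\delta(p,C)$. For each $y$, the value $V_Q(y)$ is an average of $M$ i.i.d. variables with mean $V_p(y)$. Since $V_x(y)^2\le C\,W_p(y)W_x(y)$,
$$
\mathbb E\,|V_p(y)-V_Q(y)|\le\sqrt{\operatorname{Var}V_Q(y)}\le\Bigl(\frac1M\sum_xp(x)V_x(y)^2\Bigr)^{1/2}\le\sqrt{C/M}\;W_p(y).
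$$
Summing over $y$ proves the bound in expectation, and hence for some list. ∎

## 4. Proof of Theorem 1

Fix $t\in[0,1]$, and let $\operatorname{Lim}$ denote either $\liminf$ or $\limsup$ throughout. Call a sequence $(u_n)$ in $[0,1]$ *small* if $\operatorname{Lim}u_n\le t$. When $t=1$, require $\operatorname{Lim}u_n<1$ instead. In every case,
$$
\text{if } u_n\le v_n+o(1)\text{ and }(v_n)\text{ is small, then }(u_n)\text{ is small.} \tag{3}
$$
The three quantities to be compared are
$$
\begin{aligned}
I&=\sup_{(p_n)}\inf\{a:\ \delta_n(p_n,e^{na})\text{ is small}\},\\
D&=\sup\{\text{rates of code sequences with }\lambda_n\to0\text{ and }1-\mu_n\text{ not small}\},\\
S&=\inf\{R\ge0:\ \tau_n(e^{nR})\text{ is small}\}.
\end{aligned}
$$
Here $D,S\ge0$ by convention. Also $I\ge0$, because (1) gives $\delta_n(p_n,e^{na})\to1$ for $a<0$. We show that $I\le D\le S\le I$.

**Step 1: $I\le D$.** We may assume $I>0$. Let $0<R<a<I$, and choose $(p_n)$ such that $\delta_n(p_n,e^{na})$ is not small. Apply Lemma 1 to $W^n$ and $p_n$ with
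$$
C=e^{na},\qquad M=\lceil e^{nR}\rceil,\qquad\eta=1/n,\qquad N=\lfloor e^{M/(9n^2)}\rfloor.
$$
The resulting codes have rate $R$ and $\lambda_n\to0$. They also satisfy $\delta_n(p_n,e^{na})\le1-\mu_n+1/n$, so $1-\mu_n$ is not small by (3). Hence $D\ge R$. Let $R\uparrow I$.

**Step 2: $D\le S$.** Let $R\ge0$ be such that $\tau_n(e^{nR})$ is small. Consider any code sequence with rate greater than $R$ and $\lambda_n\to0$. For each fixed $K$, the hypothesis on $|\mathcal X_n|$ gives $N_n\ge K(|\mathcal X_n|+1)^{e^{nR}}$ for all large $n$. By Lemma 2,
$$
\limsup_{n\to\infty}\,\bigl(1-\mu_n-\tau_n(e^{nR})\bigr)\le1/K.
$$
As $K$ is arbitrary, $1-\mu_n\le\tau_n(e^{nR})+o(1)$. So $1-\mu_n$ is small by (3), and the sequence does not contribute to $D$. Hence $D\le R$. Take the infimum over $R$.

**Step 3: $S\le I$.** We may assume $I<\infty$. Let $I<a<R$, and let $p_n$ attain the maximum defining $\tau_n(e^{nR})$. Since $a>I$ and $\delta_n$ is nonincreasing in its second argument, $\delta_n(p_n,e^{na})$ is small. Lemma 3 with $C=e^{na}$ and $M=\lfloor e^{nR}\rfloor$ gives
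$$
\tau_n(e^{nR})\le\delta_n(p_n,e^{na})+o(1).
$$
So $\tau_n(e^{nR})$ is small by (3), and $S\le R$. Let $R\downarrow I$.

This proves Theorem 1, and with it Theorem H. ∎

## 5. Comparison with the earlier proofs

**The code construction.** Hayashi first draws a random codebook and fixes it by two applications of Markov's inequality. He expurgates it by two more, and shows under a side condition that the surviving codewords are distinct. He then applies the Ahlswede–Dueck lemma on large set systems with small intersections, which he quotes without proof. The resulting bound has six constrained auxiliary constants. Lemma 1 replaces all of this with one random array, one union bound and one slack parameter. Repeated inputs cause no difficulty.

**The passage to the limit.** The original argument extracts subsequences, interchanges the supremum over inputs with a limit, and treats the endpoints separately. Here property (3) handles both kinds of limit and all endpoints at once.

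**The conclusion.** Lemma 2 is about as short as the Han–Verdú counting argument it replaces, but it turns the chain into a cycle. The matching identification converse for $\lambda_n\to0$ therefore needs no separate minimax argument, and the exact value of $S(\epsilon)$ comes at no extra cost.

The gap that this closes can be as large as the input rate. Let $W^n$ reproduce its $n$-bit input with probability $1/2$, and otherwise output a single erasure symbol. For $a>0$ and every $p_n$,
$$
\delta_n(p_n,e^{na})=\tfrac12\,p_n\{x:p_n(x)<e^{-na}\}.
$$
This is always at most $1/2$. It tends to $0$ if $a>\log2$, and equals $1/2$ for uniform $p_n$ if $a<\log2$. So $\overline I(t)=\log2$ for $t<1/2$, and $\overline I(t)=0$ for $t\ge1/2$. For $1/2\le\epsilon<1$, the spectral bounds of Theorem H give only $0\le S(\epsilon)\le\log2$. Theorem 1 gives $S(\epsilon)=\log2$.

## References

1. R. Ahlswede and G. Dueck, "Identification via channels," *IEEE Trans. Inf. Theory* 35 (1989).
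2. A. Bracher and A. Lapidoth, "Identification via the broadcast channel," arXiv:1603.08244.
3. P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory* 59 (2013).
4. T. S. Han, *Information-Spectrum Methods in Information Theory*, Springer, 2003.
5. T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory* 39 (1993), 752–772.
6. M. Hayashi, "General nonasymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to the wiretap channel," *IEEE Trans. Inf. Theory* 52 (2006), 1562–1575; arXiv:cs/0503088.
7. W. Hoeffding, "Probability inequalities for sums of bounded random variables," *J. Amer. Statist. Assoc.* 58 (1963).
8. Y. Oohama, "Converse coding theorems for identification via channels," *IEEE Trans. Inf. Theory* 59 (2013).
9. Y. Polyanskiy, "Saddle point in the minimax converse for channel coding," *IEEE Trans. Inf. Theory* 59 (2013).
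10. Y. Steinberg, "New converses in the theory of identification via channels," *IEEE Trans. Inf. Theory* 44 (1998).
11. S. Watanabe, "Minimax converse for identification via channels," arXiv:2011.14741.
12. H. Yagi, "Channel resolvability theorems for general sources and channels," arXiv:1701.08362.
13. Q. Zhang and V. Y. F. Tan, "Covert identification over binary-input discrete memoryless channels," arXiv:2007.13333.
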